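# Optimal order of finite-dimensional observer-based boundary controllers for reaction-diffusion equations in any space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-dimensional observer-based controllers are known to stabilize reaction-diffusion equations once their order is large enough. This paper determines how large the order has to be. We consider Dirichlet actuation and Neumann measurement on two separated parts of the boundary of a smooth domain of $\mathbb R^d$. Let $\lambda$ be the sum of the reaction coefficient and the required decay rate. We prove that the best achievable gain from measurement noise to control input is $e^{\Theta(\sqrt\lambda)}$, and that the least order of a linear time-invariant controller with a gain of this size is $\Theta(\lambda^{d/2})$. This order is proportional to the number of unstable modes. It is attained by a modal observer whose output estimate is smoothly tapered. The lower bound holds for any number of actuators and sensors, and it applies even to the number of unstable poles of the controller. In dimension one, we also show that the best gain achievable with at most $\nu$ unstable controller poles is $\exp\Theta\big(\sqrt\lambda+\lambda/(\nu+\log\lambda)\big)$.

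## 1. Introduction

A parabolic equation has finitely many unstable modes, which suggests stabilizing it with a controller built on a finite modal model. With output feedback, the neglected modes are excited by the actuator and return to the controller through the sensor. The usual remedy for this spillover is to enlarge the model. The practical value of the approach therefore depends on how many states are needed.

Early existence results for finite-dimensional compensators include [1, 3], and computable conditions on the order were given in [6]. Katz and Fridman [7] introduced an LMI-based design that is feasible for sufficiently many observed modes. Lhachemi and Prieur [10] treated boundary actuation together with a Dirichlet or Neumann boundary measurement. Multi-dimensional equations were then studied in [9, 20], and a Galerkin design for general unbounded input and output operators was recently obtained in [12]. These results guarantee success for a large enough order. They do not estimate how this order grows with the instability or the decay rate, nor whether another architecture could use far fewer states. Quantitative results are available for state feedback, for which the decay rate $\lambda$ can be achieved at cost $e^{C\sqrt\lambda}$ [21, 22].

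The present paper answers both questions for controllers whose robustness is of the best possible exponential order. The domain is any smooth bounded domain, and no assumption is made on the multiplicities or gaps of the eigenvalues. Let $M$ be the closed-loop gain from measurement noise to control input, and let $\nu$ be the number of unstable poles of the controller.

- An explicit modal observer of order $O(\lambda^{d/2})$ achieves $M\le e^{C\sqrt\lambda}$ (Theorem 1).
- Every stabilizing controller has $M\ge e^{c\sqrt\lambda}$. If $M\le e^{\alpha\sqrt\lambda}$, then $1+\nu\ge c(\alpha)\lambda^{d/2}$. In all cases $(\nu+\log\lambda)\log M\ge c\lambda$ (Theorem 2).
- In dimension one, the resulting tradeoff between $\nu$ and $\log M$ is sharp up to constants for every $\nu$ (Theorem 3).

The design follows the architecture of [7, 10], with a tapered sum in place of the partial sum that estimates the output. This makes the spillover exponentially small. The lower bounds rest on a trace inequality. Because the actuator is separated from the sensor, feedback of moderate gain barely changes the short-time heat trace. The contribution of the unstable modes of the plant must then be cancelled by unstable poles of the controller.

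Several tools are borrowed. The taper is a filter used against the Gibbs phenomenon [17, 18]. The gains are of Gramian type [19], and they are estimated through observability in time $\lambda^{-1/2}$, as in [22]. The exponential weights are those of Combes and Thomas [2]. The trace inequality is related to the Bode integral [4], and its proof follows the pattern of local trace formulas for resonances [15]. For finite-dimensional plants, unstable controller poles can be forced by parity interlacing [23], and stable compensators can require a high order [16]. The obstruction found here is different, since it is present in dimension one, where the plant has no finite zeros.

Section 2 sets up the problem. Section 3 presents the design and Section 4 the lower bounds. Section 5 treats a prescribed number of unstable poles. Section 6 gives an illustration and Section 7 concludes.

## 2. Notation and properties

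Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. Let $p,q\in C^\infty(\overline\Omega)$ with $p>0$ and $q\ge0$. Let $\Gamma_c,\Gamma_o$ be nonempty open subsets of $\partial\Omega$ with disjoint closures, and set $U=L^2(\Gamma_c)$ and $Y=L^2(\Gamma_o)$. The plant is
$$
\begin{aligned}
&z_t=\operatorname{div}(p\nabla z)+(q_c-q)z\quad\text{in }\Omega,\qquad z(0)=z_0\in L^2(\Omega),\\
&z=u\ \text{on }\Gamma_c,\qquad z=0\ \text{on }\partial\Omega\setminus\Gamma_c,\qquad y=-p\,\partial_{\mathbf n}z|_{\Gamma_o}.
\end{aligned}\tag{1}
$$
For $d=1$, this is the Neumann measurement setting of [10]. A controller of order $n_K\ge0$ is a system
$$
\dot\xi=A_K\xi+B_K(y+w),\qquad u=C_K\xi+D_K(y+w),\qquad \xi\in\mathbb R^{n_K},\tag{2}
$$
where $w$ is the measurement noise and the four operators are real and bounded. The rank of $D_K$ may be infinite.

Let $\delta\ge0$ be the required decay rate. Multiplying all signals by $e^{\delta t}$ replaces $q_c$ with $\lambda=q_c+\delta$ and $A_K$ with $A_K+\delta I$. We therefore take $q_c=\lambda$ and $\delta=0$ throughout. "Unstable" means located in $\mathbb C_+=\{\operatorname{Re}s>0\}$, which corresponds to $\operatorname{Re}s>-\delta$ in the original variables.

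The positive constants $c,C,a_0,a_1,\dots$ depend only on $\Omega,\Gamma_c,\Gamma_o,p,q$, and $c,C$ may change from line to line. We always assume that $\lambda$ exceeds a constant of the same kind, and that $\lambda\ge4$.

We call (2) *stabilizing* if, for $w=0$, the closed loop has no nonzero solution $e^{st}(z,\xi)$ with $s\in\mathbb C_+$. This weak definition strengthens the lower bounds. The controller of Theorem 1 is exponentially stabilizing. Let $G$ and $\mathcal K$ be the transfer functions of (1) and (2), and define
$$
S=(I-G\mathcal K)^{-1},\qquad Q=\mathcal KS,\qquad M=\sup_{s\in\mathbb C_+}\|Q(s)\|.
$$
The *noise gain* $M$ is the gain from $w$ to $u$. Its inverse is the usual stability margin for additive plant uncertainty. We denote by $\nu\le n_K$ the number of eigenvalues of $A_K$ in $\mathbb C_+$, counted with multiplicity.

Let $\mathcal Lf=-\operatorname{div}(p\nabla f)+qf$, and let $\mathcal A$ be its realization on $H^2(\Omega)\cap H^1_0(\Omega)$. It has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and a real orthonormal eigenbasis $(\phi_n)$. For $j\in\{c,o\}$, let $\gamma_jf=-p\,\partial_{\mathbf n}f|_{\Gamma_j}$. We set
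$$
\mu_n=\lambda-\lambda_n,\qquad b_n=\gamma_c\phi_n,\qquad c_n=\gamma_o\phi_n,
$$
and write $c_nb_n^*$ for the operator $u\mapsto\langle u,b_n\rangle c_n$. Three classical facts are used.

*Weyl's law* [14]. For some $c_W>0$,
$$
\mathcal N(x):=\#\{n:\lambda_n\le x\}=c_Wx^{d/2}+O\big(1+x^{(d-1)/2}\big).\tag{3}
$$

*Observability.* For $T\in(0,1]$, $f\in D(\mathcal A)$ and $j\in\{c,o\}$,
$$
\|e^{-T\mathcal A}f\|^2\le e^{C/T}\int_0^T\|\gamma_je^{-t\mathcal A}f\|^2\,dt.\tag{4}
$$
This follows by duality from internal null controllability at cost $e^{C/T}$ [5, 11], applied on a domain enlarged across $\Gamma_j$.

*Trace estimate.* Since $D(\mathcal A^{7/8})\subset H^{7/4}(\Omega)$, we have, for any scalars $m_n$,
$$
\|\gamma_jf\|\le C\|\mathcal A^{7/8}f\|,\qquad \Big\|\sum_n m_nc_nb_n^*\Big\|\le C\sup_n\lambda_n^{7/4}|m_n|.\tag{5}
$$

We have $G(s)=G_0(s-\lambda)$, where $G_0(\sigma)u$ is the output of the solution of $(\sigma+\mathcal L)z=0$ with the boundary conditions of (1).

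Choose $\eta_j\in C^\infty(\overline\Omega)$ equal to $1$ near $\overline{\Gamma_j}$, with disjoint supports $\omega_c,\omega_o$. For $v\in L^2(\Gamma_j)$, let $\mathcal Dv$ solve $\mathcal L\mathcal Dv=0$ with boundary value $v$, extended by zero. Set $E_jv=\eta_j\mathcal Dv$ and $F_jv=\mathcal LE_jv$. By local elliptic regularity, both operators are bounded into $L^2(\Omega)$. Their ranges consist of functions supported in $\omega_j$. Define
$$
\mathbf B(\sigma)=\sigma E_c+F_c,\qquad \mathbf C(\sigma)=\sigma E_o^*+F_o^*.
$$
Finally, fix a Lipschitz function $\rho$ with $p|\nabla\rho|^2\le1$, equal to $0$ on $\omega_c$ and to a constant $\ell>0$ on $\omega_o$. For $h\ge0$, set $\mathcal A_h=e^{h\rho}\mathcal Ae^{-h\rho}$.

**Lemma 1.** *The function $G_0$ is meromorphic with values in the trace class. For all $h\ge0$,*
$$
G_0(\sigma)=e^{-h\ell}\,\mathbf C(\sigma)(\sigma+\mathcal A_h)^{-1}\mathbf B(\sigma).\tag{6}
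$$
*Moreover, $\|G_0(\sigma)\|\le C(1+|\sigma|)^2/|\operatorname{Im}\sigma|$, and there is $a_0>0$ such that*
$$
\|G_0(\sigma)\|\le Ce^{-a_0\sqrt{|\sigma|}}\qquad\text{for }|\arg\sigma|\le3\pi/4.\tag{7}
$$

**Proof.** Green's formula gives $\gamma_j=E_j^*\mathcal A-F_j^*$. The solution is $z=E_cu+f$ with $f=-(\sigma+\mathcal A)^{-1}\mathbf B(\sigma)u$, and $z=f$ near $\overline{\Gamma_o}$. Since $E_o^*\mathbf B(\sigma)=0$,
$$
G_0(\sigma)u=E_o^*\mathcal Af-F_o^*f=-\mathbf C(\sigma)f.
$$
This proves (6) for $h=0$, and the first bound follows. The general case of (6) follows from $e^{h\rho}\mathbf B=\mathbf B$ and $\mathbf Ce^{-h\rho}=e^{-h\ell}\mathbf C$.

By local elliptic regularity, $z$ depends meromorphically on $\sigma$ in every Sobolev space near $\overline{\Gamma_o}$. This gives the trace class property.

In the sector of (7), we have $|x+\sigma|\ge(x+|\sigma|)/3$ for $x\ge0$. Lemma A in the Appendix, with $h=\sqrt{|\sigma|}/20$, gives $\|(\sigma+\mathcal A_h)^{-1}\|\le5/|\sigma|$. Since $G_0$ is bounded near $0$, (7) holds with $a_0=\ell/40$. ∎

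## 3. Case of a tapered modal observer

### 3.1. Spectral reduction

For a continuous input $u$, the solution of (1) belongs to $C(\mathbb R_+;L^2(\Omega))$. Its coefficients $z_n=\langle z,\phi_n\rangle$ satisfy
$$
\dot z_n=\mu_nz_n+\langle u,b_n\rangle.\tag{8}
$$
For $\varrho>0$, let $\Lambda_\varrho$ be the contour $\varrho+e^{\pm3\pi i/4}\mathbb R_+$, oriented upwards. Apply the functional calculus to (6) with $h=0$, and use $\gamma_j=E_j^*\mathcal A-F_j^*$. For every polynomial $P$ and every $t>0$, this gives
$$
\sum_nP(-\lambda_n)e^{-\lambda_nt}c_nb_n^*=\frac1{2\pi i}\int_{\Lambda_\varrho}P(\sigma)e^{\sigma t}G_0(\sigma)\,d\sigma.\tag{9}
$$
By (7) and (9), the function $g(t)=\sum_ne^{-\lambda_nt}c_nb_n^*$ is bounded and is the inverse Laplace transform of $G_0$. Hence
$$
y(t)=\sum_ne^{\mu_nt}z_n(0)c_n+\int_0^te^{\lambda t'}g(t')u(t-t')\,dt'.\tag{10}
$$

### 3.2. Control design

The feedback acts on the first $N_0=\mathcal N(2\lambda)$ modes. Define
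$$
A_0=\operatorname{diag}(\mu_1,\dots,\mu_{N_0}),\qquad B_0u=(\langle u,b_n\rangle)_{n\le N_0},\qquad C_0x=\sum_{n\le N_0}x_nc_n.
$$
The gains are $K=-B_0^*W_c^{-1}$ and $L=W_o^{-1}C_0^*$, where
$$
W_c=\Big[\frac{\langle b_m,b_n\rangle}{6\lambda-\lambda_m-\lambda_n}\Big]_{m,n\le N_0},\qquad W_o=\Big[\frac{\langle c_m,c_n\rangle}{6\lambda-\lambda_m-\lambda_n}\Big]_{m,n\le N_0}.
$$
The invertibility of these matrices is proved below. Let $l_n:Y\to\mathbb R$ be the $n$th row of $L$ for $n\le N_0$, and let $l_n=0$ otherwise.

Set $\tau_0=a_0^2/720$. For an integer $k\ge1$ with $k^2\ge160\tau_0\lambda$, define
$$
\tau=\frac{\tau_0}k,\qquad N=\mathcal N(4k/\tau)\ge N_0,\qquad \theta(x)=e^{-\tau x}\sum_{j=0}^{k-1}\frac{(\tau x)^j}{j!}.
$$
The weights are $\theta_n=1$ for $n\le N_0$, $\theta_n=\theta(\lambda_n)$ for $N_0<n\le N$, and $\theta_n=0$ for $n>N$. The controller, of order $N$, is
$$
\begin{aligned}
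\dot{\hat z}_n&=\mu_n\hat z_n+\langle u,b_n\rangle+l_n\Big(y+w-\sum_{m=1}^N\theta_m\hat z_mc_m\Big),\qquad 1\le n\le N,\\
u&=K\hat Z^{N_0},\qquad \hat Z^{N_0}=(\hat z_n)_{n\le N_0}.
\end{aligned}\tag{11}
$$
It uses at most $N_0$ actuator shapes and $N_0$ scalar measurements.

**Remark 1.** The series $\sum z_nc_n$ diverges in general, because $z$ does not satisfy the homogeneous boundary condition on $\Gamma_c$. This is a Gibbs phenomenon, and it is observed at a positive distance from its source. The weights $\theta_n$ take advantage of that distance. No integral action is needed.

### 3.3. Stability analysis

The spillover is described by the kernel
$$
r(t)=\sum_{n>N_0}(1-\theta_n)e^{\mu_nt}c_nb_n^*.
$$

**Lemma 2.** *We have $\int_0^\infty e^t\|r(t)\|\,dt\le Ce^{-k/6}$, uniformly in $\lambda$ and $k$.*

**Proof.** The taper satisfies
$$
0\le1-\theta(x)\le\frac{(\tau x)^k}{k!}\quad(x\ge0),\qquad |\theta(x)|\le2^ke^{-\tau\operatorname{Re}x+\tau|x|/2}\quad(x\in\mathbb C).\tag{12}
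$$

First let $t\ge8\tau$. The bound $1-\theta_n\le(\tau\lambda_n)^k/k!$ holds for every $n>N_0$, since its right-hand side exceeds $1$ when $n>N$. Thus
$$
(1-\theta_n)e^{-\lambda_nt/4}\le(4\tau/t)^k\le2^{-k}.
$$
We also have $\mu_n+1\le-3\lambda_n/8$ for $n>N_0$. By (5), $e^t\|r(t)\|\le C2^{-k}t^{-7/4}$. The integral over $t\ge8\tau$ is therefore at most $Ck^{3/4}2^{-k}$.

Now let $0<t\le8\tau$. With $g_\theta(t)=\sum_n\theta(\lambda_n)e^{-\lambda_nt}c_nb_n^*$, we have
$$
e^{-\lambda t}r(t)=g(t)-g_\theta(t)-\sum_{n\le N_0}(1-\theta(\lambda_n))e^{-\lambda_nt}c_nb_n^*+\sum_{n>N}\theta(\lambda_n)e^{-\lambda_nt}c_nb_n^*.
$$
By (5) and (12), the first sum has norm at most $C\lambda^{7/4}(2e\tau\lambda/k)^k\le Ck^{7/2}2^{-k}$. For $n>N$, (12) gives $\theta(\lambda_n)\le(2/e)^ke^{-\tau\lambda_n/4}$. Hence the second sum has norm at most $Ck^{7/4}(2/e)^k$.

By (9), $g(t)$ and $g_\theta(t)$ are the contour integrals of $e^{\sigma t}G_0(\sigma)$ and $\theta(-\sigma)e^{\sigma t}G_0(\sigma)$. On $\Lambda_\varrho$,
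$$
|e^{\sigma t}|\le e^{8\tau\varrho},\qquad |\theta(-\sigma)|\le2^ke^{3\tau\varrho/2},\qquad |\sigma|\ge\varrho/\sqrt2.
$$
Use half of the exponent in (7) to make the integral converge, and choose $\sqrt\varrho=a_0/(60\tau)$. This yields
$$
\|g(t)\|+\|g_\theta(t)\|\le C2^ke^{10\tau\varrho-a_0\sqrt\varrho/3}=C2^ke^{-2k}.
$$
Finally, $e^{(\lambda+1)t}\le e^{16\tau\lambda}\le e^{k/10}$. The claim follows because $1-\log2-1/10>1/6$. ∎

**Theorem 1.** *There is $a_1>0$ such that, for $k=\lceil a_1\sqrt\lambda\rceil$, the controller (11) has order $N\le C\lambda^{d/2}$ and the following property. For all initial conditions and all $w\in L^\infty_{\rm loc}(\mathbb R_+;Y)$, the closed loop has a unique solution, and*
$$
\|z(t)\|_{L^2}+\|\hat z(t)\|+\|u(t)\|\le e^{C\sqrt\lambda}\Big(e^{-t}\big(\|z_0\|_{L^2}+\|\hat z(0)\|\big)+\|w\|_{L^\infty(0,t;Y)}\Big).\tag{13}
$$
*Its noise gain satisfies $M\le e^{C\sqrt\lambda}$.*

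**Proof.** We first estimate the gains. For $f=\sum_{n\le N_0}x_n\phi_n$,
$$
x^\top W_cx=\int_0^\infty e^{-6\lambda t}\|\gamma_ce^{t\mathcal A}f\|^2\,dt.
$$
Applying (4) to $e^{T\mathcal A}f$ with $T=\lambda^{-1/2}$ gives $W_c\succeq e^{-C\sqrt\lambda}I$. By (5), $\|W_c\|\le C\lambda^{3/4}$ and $\|B_0\|\le C\lambda^{7/8}$. The identity $(A_0+2\lambda I)W_c+W_c(A_0+2\lambda I)=B_0B_0^*$ implies
$$
(A_0+B_0K)W_c+W_c(A_0+B_0K)^\top\preceq-4\lambda W_c.
$$
The same argument applies to $W_o$. Therefore $\|K\|+\|L\|\le e^{C\sqrt\lambda}$, and
$$
F=\begin{bmatrix}A_0+B_0K&LC_0\\0&A_0-LC_0\end{bmatrix}\quad\text{satisfies}\quad\|e^{Ft}\|\le e^{C\sqrt\lambda}e^{-\lambda t}.\tag{14}
$$

By (10), the closed loop reduces to a linear Volterra equation for $\hat z$ with locally integrable forcing. It thus has a unique global solution.

Let $e_n=z_n-\hat z_n$ and $E^{N_0}=(e_n)_{n\le N_0}$. For $N_0<n\le N$, we have $e_n(t)=e^{\mu_nt}e_n(0)$. By (8) and (10), the argument of $l_n$ in (11) equals $C_0E^{N_0}+r*u+\zeta+w$, where
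$$
\zeta(t)=\sum_{n>N_0}e^{\mu_nt}\big(z_n(0)-\theta_n\hat z_n(0)\big)c_n
$$
and $\hat z_n=0$ for $n>N$. Since
$$
\sup_{n>N_0}\lambda_n^{7/8}e^{\mu_nt}\le Ct^{-7/8}e^{-\lambda t/2},\tag{15}
$$
estimate (5) gives $\int_0^\infty e^t\|\zeta(t)\|\,dt\le C(\|z_0\|+\|\hat z(0)\|)$.

Set $X=\operatorname{col}(\hat Z^{N_0},E^{N_0})$, $\tilde L=\operatorname{col}(L,-L)$ and $\tilde K=[K\ \ 0]$. Then
$$
\dot X=FX+\tilde L\big(r*\tilde KX+\zeta+w\big).
$$
Equivalently, $X=X_0+\Psi*X$, where
$$
X_0=e^{F\cdot}X(0)+(e^{F\cdot}\tilde L)*(\zeta+w),\qquad \Psi=(e^{F\cdot}\tilde L)*r\tilde K.
$$
By (14), $\|X_0(t)\|$ obeys a bound of the form (13). By (14) and Lemma 2,
$$
\int_0^\infty e^t\|\Psi(t)\|\,dt\le e^{C\sqrt\lambda-k/6},
$$
with $C$ independent of $k$. Choose $a_1$ so large that this is at most $1/2$ and $a_1^2\ge160\tau_0$. The Neumann series then proves (13) for $X$ and $u$. It also shows that the impulse response from $w$ to $u$ has $L^1$ norm at most $e^{C\sqrt\lambda}$, which bounds $M$.

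For the remaining modes, (5), (8) and (15) give
$$
\Big\|\sum_{n>N_0}z_n(t)\phi_n\Big\|\le e^{-\lambda t}\|z_0\|+C\int_0^t(t')^{-7/8}e^{-\lambda t'/2}\|u(t-t')\|\,dt'.
$$
Together with $\hat z_n=z_n-e_n$, this proves (13). Finally, $N=\mathcal N(4k^2/\tau_0)\le C\lambda^{d/2}$ by (3). ∎

## 4. Case of an arbitrary controller

In this section, (2) is any stabilizing controller.

### 4.1. Spectral reduction

Let $\mathcal Z$ be the list of the positive $\mu_n$ and of the eigenvalues $\beta_1,\dots,\beta_\nu$ of $A_K$ in $\mathbb C_+$, with multiplicities.

**Lemma 3.** *The functions $Q$ and $S=I+GQ$ are holomorphic on $\mathbb C_+$. The zeros of the Fredholm determinant $\det S$ in $\mathbb C_+$, with multiplicities, are exactly the elements of $\mathcal Z$.*

**Proof.** Write $G(s)=C_u(s-A_u)^{-1}B_u+G_{\rm st}(s)$, where $(A_u,B_u,C_u)$ is the modal realization of the modes with $\mu_n>0$. Then $G_{\rm st}$ is holomorphic on $\mathbb C_+$. Consider
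$$
\mathbb M(s)=\begin{bmatrix}s-A_u&-B_uC_K&-B_uD_K\\0&s-A_K&-B_K\\-C_u&-G_{\rm st}(s)C_K&I-G_{\rm st}(s)D_K\end{bmatrix}.
$$
This is a holomorphic trace class perturbation of the identity.

Let $(x,\xi,y)$ be in its kernel and put $u=C_K\xi+D_Ky$. Define $z$ by $z_n=x_n$ if $\mu_n>0$, and by $z_n=\langle u,b_n\rangle/(s-\mu_n)$ otherwise. The output of $z$ is $C_ux+G_{\rm st}(s)u=y$. Hence $e^{st}(z,\xi)$ solves the closed loop. It must vanish, so $(x,\xi,y)=0$. By the Fredholm alternative, $\mathbb M(s)$ is invertible on $\mathbb C_+$.

The solution of $\mathbb M(s)(x,\xi,y)=(0,0,w)$ satisfies $y=Sw$ and $C_K\xi+D_Ky=Qw$. This proves holomorphy. Taking a Schur complement gives
$$
\det S(s)=\frac{\det(s-A_u)\det(s-A_K)}{\det\mathbb M(s)}.\qquad∎
$$

### 4.2. Trace inequality

**Lemma 4.** *There is $a_2>0$ with the following property. Assume $M\le e^{\alpha\sqrt\lambda}$ with $\alpha\ge2$. Then there is a function $\chi:\mathbb C_+\to[0,1]$, equal to $1$ on $[\lambda/4,\lambda]$ and vanishing for $|s|\ge C\alpha^2\lambda$, such that*
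$$
\Big|\sum_{s\in\mathcal Z}\chi(s)\varphi(s)\Big|\le C\alpha^{d+6}\lambda^{d/2}e^{3T\lambda/8}\tag{16}
$$
*whenever $0<T\le a_2/(\alpha\sqrt\lambda)$ and $\varphi$ is holomorphic on $\mathbb C_+$ with $|\varphi(s)|\le e^{T\operatorname{Re}s}$.*

**Proof.** *Step 1: splitting the plant.* Set
$$
h=a_3\alpha\sqrt\lambda,\qquad\kappa=400h^2,\qquad R=20\kappa,
$$
where $a_3\ge1$ is chosen below. Let $\Pi$ be the spectral projector of $\mathcal A$ on $[0,\kappa]$. Its rank $N_1$ is at most $Ch^d$. For $s\in\mathbb C_+$ and $\sigma=s-\lambda$, define
$$
\mathcal P(s)=\sigma+\mathcal A_h+\kappa\Pi.
$$
For $x\ge0$,
$$
\operatorname{Re}\big(x+\sigma+\kappa\mathbf 1_{x\le\kappa}\big)\ge\frac{x+\kappa}2-\lambda\ge\frac{x+\kappa}3.
$$
Lemma A gives $\|\mathcal P^{-1}\|\le5/\kappa$. If $|s|\ge R$, then $|\sigma|\ge15\kappa$ and $|\arg\sigma|\le3\pi/4$. In that case Lemma A gives $\|(\sigma+\mathcal A_h)^{-1}\|\le1/(3\kappa)$, and hence $\|\mathcal P^{-1}\|\le1/(2\kappa)$.

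Consequently, the holomorphic $N_1\times N_1$ matrix $Z=\kappa\Pi\mathcal P^{-1}\Pi$ satisfies $\|Z\|\le5$ on $\mathbb C_+$, and $\|Z\|\le1/2$ when $|s|\ge R$. The Woodbury formula and (6) give
$$
G=G_1+V_o(I-Z)^{-1}V_c,
$$
where
$$
G_1=e^{-h\ell}\mathbf C\mathcal P^{-1}\mathbf B,\qquad V_o=e^{-h\ell}\kappa\,\mathbf C\mathcal P^{-1}\Pi,\qquad V_c=\Pi\mathcal P^{-1}\mathbf B.
$$
On $\mathcal O=\{s\in\mathbb C_+:|s|<5R\}$, we have $\|\mathbf B\|+\|\mathbf C\|\le C\kappa$. Since $M\le e^{h/a_3}$, we can fix $a_3$ so large that, on $\mathcal O$,
$$
\|G_1Q\|+\|V_c\|\|Q\|\|V_o\|\le CM\kappa e^{-h\ell}\le\varepsilon:=\tfrac18e^{-h\ell/2}.
$$

*Step 2: a finite determinant with the same zeros.* Put
$$
\Xi=V_cQ(I+G_1Q)^{-1}V_o,\qquad D_0=\det(I-Z),\qquad D_1=\det(I-Z+\Xi).
$$
Then $\|\Xi\|\le2\varepsilon\le1/4$, and
$$
\det S=\det(I+G_1Q)\,D_1/D_0.
$$
The function $G_1$ differs from $G$ by a meromorphic function of finite rank, and it has no poles. It is therefore holomorphic in trace norm. Thus $\det(I+G_1Q)$ is holomorphic and nonzero on $\mathcal O$. By Lemma 3, $\psi=D_1/D_0$ is holomorphic on $\mathcal O$, and its zeros are the elements of $\mathcal Z$ in $\mathcal O$.

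For $j=0,1$, we have $|D_j|\le7^{N_1}$ on $\mathcal O$. At points of $\mathcal O$ with $|s|\ge R$,
$$
|D_j|\ge4^{-N_1},\qquad \big|\log|\psi|\big|\le N_1e^{-h\ell/2}.\tag{17}
$$
The second bound follows from $\psi=\det(I+\Xi(I-Z)^{-1})$ and $\|\Xi(I-Z)^{-1}\|\le4\varepsilon\le1/2$.

*Step 3: an area estimate.* Consider an open disc of radius $2R$ and center $2R+i\omega$, with $|\omega|\le2R$. It lies in $\mathcal O$. The function $N_1\log7-\log|D_j|$ is nonnegative and superharmonic on it, and is at most $N_1\log28$ at the center. Hence the integral of $|\log|D_j||$ over the disc is at most $CN_1R^2$.

The rectangle $\mathcal R=[\lambda/8,2R]+i[-2R,2R]$ is covered by $O(R/\lambda)$ such discs, with centers at most $\lambda/8$ apart. Therefore
$$
\iint_{\mathcal R}\big|\log|\psi|\big|\le CN_1R^3/\lambda.\tag{18}
$$

*Step 4: summation over the zeros.* Choose a smooth $\chi$ with values in $[0,1]$, supported in $\mathcal R$ and equal to $1$ on $\mathcal R'=[\lambda/4,R]+i[-R,R]$. We can require $|\nabla\chi|\le C/\lambda$ and $|\Delta\chi|\le C/\lambda^2$. Green's formula gives
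$$
2\pi\sum_{s\in\mathcal Z}\chi(s)\varphi(s)=\iint\log|\psi|\;\Delta(\chi\varphi).
$$
Since $\varphi$ is harmonic, $\Delta(\chi\varphi)$ vanishes on $\mathcal R'$. On the rest of $\mathcal R$, Cauchy's estimate on discs of radius $\lambda/8$ gives
$$
|\Delta(\chi\varphi)|\le C\lambda^{-2}e^{T(\operatorname{Re}s+\lambda/8)}.
$$
By (18), the region $\operatorname{Re}s\le\lambda/4$ contributes at most $CN_1(R/\lambda)^3e^{3T\lambda/8}$. On the remaining region $|s|\ge R$, so by (17) its contribution is at most $CN_1(R/\lambda)^2e^{3TR-h\ell/2}$.

The last exponential is at most $1$ when $T\le h\ell/(6R)$, which defines $a_2$. Since $N_1(R/\lambda)^3\le C\alpha^{d+6}\lambda^{d/2}$, we obtain (16). ∎

**Remark 2.** The entries of $I-Z+\Xi$ stay bounded although $M$ is exponentially large, because the weight $e^{-h\ell}$ absorbs the gain. This is why the error in (16) has the same power of $\lambda$ as the number of unstable modes.

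### 4.3. Lower bounds

**Theorem 2.** *Every stabilizing controller (2) satisfies the following.*

1. $\log M\ge c\sqrt\lambda$.
2. *If $M\le e^{\alpha\sqrt\lambda}$ with $\alpha\ge2$, then $1+\nu\ge\alpha^{-C\alpha^2}\lambda^{d/2}$.*
3. $(\nu+\log\lambda)\log M\ge c\lambda$.

**Proof.** We may assume $M<\infty$.

*Item 1.* By Lemma 3, $GQ=S-I$ is holomorphic on $\mathbb C_+$, and $S(\mu_1)$ is not invertible. Hence $\|(GQ)(\mu_1)\|\ge1$. Consider the circle $s=\mu_1+\frac\lambda2e^{i\vartheta}$. For $\lambda\ge8\lambda_1$, Lemma 1 gives $\|G\|\le Ce^{-a_0\sqrt\lambda/2}$ when $|\vartheta|\le\pi/2$, and $\|G\|\le C\lambda/|\sin\vartheta|$ elsewhere. The mean value inequality for the subharmonic function $\log\|GQ\|$ yields
$$
0\le\log M+C\log\lambda-a_0\sqrt\lambda/4.
$$

*Item 2.* Define $T$ by $e^{T\lambda/8}=a_4\alpha^{d+6}$, where $a_4>1$ is a large constant. If $T>a_2/(\alpha\sqrt\lambda)$, then $\sqrt\lambda\le C\alpha\log\alpha$. In that case the claimed lower bound is at most $1$ for $C$ large, and there is nothing to prove.

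Otherwise, apply Lemma 4 with $\varphi(s)=e^{Ts}$. All terms coming from the plant are nonnegative. By (3), at least $c\lambda^{d/2}$ of them have $\mu_n\ge\lambda/2$. Each controller term has modulus at most $e^{CT\alpha^2\lambda}$. Thus
$$
\nu\,e^{CT\alpha^2\lambda}\ge\lambda^{d/2}e^{3T\lambda/8}\big(ce^{T\lambda/8}-C\alpha^{d+6}\big)\ge\lambda^{d/2}
$$
for $a_4$ large enough. We conclude using $T\lambda\le C\log\alpha$.

*Item 3.* By (3), there is $a_5$ such that every subinterval of $[0,\lambda]$ of length $a_5\sqrt\lambda$ contains some $\mu_n$. If $\nu+1\ge\sqrt\lambda/(8a_5)$, the claim follows from item 1. It is also clear if $\log M\ge\lambda$. We exclude both cases and put $\alpha=\max(2,\lambda^{-1/2}\log M)$. Then $\alpha\le\sqrt\lambda$, and item 1 gives $\alpha\sqrt\lambda\le C\log M$.

Consider the Blaschke product
$$
\mathcal B(s)=\prod_{j=1}^\nu\frac{s-\beta_j}{s+\overline{\beta_j}}.
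$$
It is bounded by $1$ on $\mathbb C_+$, and it is real on the positive axis because $A_K$ is real. On $[\lambda/2,\lambda]$, each factor with $|\beta_j|\ge2\lambda$ has modulus at least $1/3$.

Let $m\le\nu$ be the number of other factors. Their denominators have modulus at most $3\lambda$ on this interval. By Cartan's lemma [8], the product of their numerators has modulus at least $(\lambda/(16e))^m$ outside at most $m$ discs whose radii sum to at most $\lambda/8$. These discs leave uncovered a subinterval of $[\lambda/2,\lambda]$ of length at least $\lambda/(4\nu+4)>2a_5\sqrt\lambda$. Hence some $\mu_n\ge\lambda/2$ satisfies $|\mathcal B(\mu_n)|\ge(48e)^{-\nu}$.

Apply Lemma 4 with $\varphi(s)=e^{Ts}\mathcal B(s)^2$ and $T=a_2/(\alpha\sqrt\lambda)$. The controller terms vanish and the plant terms are nonnegative. Therefore
$$
e^{T\lambda/2}(48e)^{-2\nu}\le C\lambda^{d+3}e^{3T\lambda/8}.
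$$
This gives $T\lambda\le C(\nu+\log\lambda)$. Since $1/T\le C\log M$, the proof is complete. ∎

Theorems 1 and 2 together give the main result.

**Corollary 1.** *Let $n_*(\lambda,\alpha)$ be the least order of a stabilizing controller with $M\le e^{\alpha\sqrt\lambda}$. There is $\alpha_0\ge2$ such that, for all $\alpha\ge\alpha_0$ and all large $\lambda$,*
$$
\alpha^{-C\alpha^2}\lambda^{d/2}-1\le n_*(\lambda,\alpha)\le C\lambda^{d/2}.
$$
*The same bounds hold for the least number of unstable controller poles. For $\alpha>0$ small enough, no such controller exists.*

**Remark 3.** By item 3, stabilizing controllers that are static, stable, or of bounded order all have $M\ge e^{c\lambda/\log\lambda}$. This holds even if they use the whole function $y(t)\in L^2(\Gamma_o)$ and infinitely many actuator shapes.

## 5. Case of a prescribed number of unstable poles

Items 1 and 3 of Theorem 2 give
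$$
\log M\ge c\Big(\sqrt\lambda+\frac\lambda{\nu+\log\lambda}\Big).
$$
We now show that this is sharp for $\Omega=(0,1)$, $\Gamma_c=\{1\}$ and $\Gamma_o=\{0\}$.

**Theorem 3.** *Let $d=1$. For every integer $\nu\ge0$, there is a finite-dimensional controller with at most $\nu$ unstable poles such that all closed-loop eigenvalues have negative real part and*
$$
\log M\le C\Big(\sqrt\lambda+\frac\lambda{\nu+\log\lambda}\Big).
$$

**Proof.** Let $f(s)=v(1)$, where $(s-\lambda+\mathcal L)v=0$, $v(0)=0$ and $p(0)v'(0)=1$. Then $G=1/f$. By Sturm–Liouville theory, $f$ is real entire, its zeros are the $\mu_n$ and are simple, and $|f(s)|\le Ce^{a_6\sqrt{|s-\lambda|}}$.

We may assume $\nu\le\sqrt\lambda$. Set $\bar\nu=\nu+\log\lambda$ and $m=a_7\lambda/\bar\nu$, where $a_7\ge1$ is fixed below. Then $m\ge a_7\sqrt\lambda/2$. It suffices to achieve $M\le e^{Cm}$. We construct the sensitivity function first and deduce the controller from it.

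*Step 1: choice of the unstable poles.* We use the variable $x=\lambda/(s+\lambda)$, which satisfies $|x|\le1$ on $\overline{\mathbb C_+}$. Let $J\le C\sqrt\lambda$ be the number of nonnegative $\mu_n$, and set
$$
B=\prod_{n\le J}\frac{s-\mu_n}{s+\lambda}=\prod_{n\le J}\big(1-(1+\mu_n/\lambda)x\big).
$$
We have $|B|\le1$ on $\overline{\mathbb C_+}$. The coefficient of $x^l$ in $\log B$ has modulus at most $J2^l$.

Let $x_0=e^{-3}/4$. We claim that there are real polynomials $P,H_1$ in $x$, with $\deg P\le\nu$, $P(0)=1$ and $H_1(0)=0$, such that $W=BPe^{-H_1}$ has no zero in $|x|\le x_0$ and
$$
|W|\le e^{Cm}\ \text{ on }\overline{\mathbb C_+},\qquad |\log W|\le C\lambda^{3/4}e^{-\bar\nu/8}\ \text{ for }|x|\le x_0.\tag{19}
$$

If $\nu\le\log\lambda$, take $P=1$ and $H_1=0$. Then $|\log W|\le J$ for $|x|\le x_0$, and (19) follows.

Otherwise, let $j\ge0$ be the least integer with $J2^{-j}\le\nu$. Let $H_1$ be the Taylor polynomial of degree $j$ of $\log B$. Then $|H_1|\le4J^2/\nu\le Cm$ for $|x|\le1$, and $V=Be^{-H_1}$ satisfies $|\log V|\le\nu$ for $|x|\le1/4$. By Cauchy's estimate, the coefficient of $x^l$ in $1/V$ has modulus at most $e^\nu4^l$. Let $P$ be the Taylor polynomial of degree $\nu$ of $1/V$. Then $|P|\le2(4e)^\nu$ for $|x|\le1$, and
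$$
|PV-1|\le e^{2\nu}\sum_{l>\nu}e^{-3l}\le\tfrac12e^{-\nu}\qquad\text{for }|x|\le x_0.
$$
This proves (19).

*Step 2: high-frequency correction.* Define
$$
\Phi(\sigma)=\exp\Big(-4a_6\big(\sqrt{\sigma+m^2}-m\big)\Big).
$$
Take $a_7$ so large that $m^2\ge164\lambda$. On the half-plane $\operatorname{Re}\sigma\ge-82\lambda$, we then have $\operatorname{Re}\sqrt{\sigma+m^2}\ge m-82\lambda/m$. After increasing $a_7$, we get $|\Phi|\le e^{\bar\nu/16}$ and $|\Phi'|\le Ce^{\bar\nu/16}/m$ there.

Let $\mathcal C$ be the positively oriented circle $|s'+\lambda|=\lambda/x_0$. It lies in $|s'|\le82\lambda$. For $s\in\overline{\mathbb C_+}$, set
$$
H_2(s)=\frac1{2\pi i}\oint_{\mathcal C}\log W(s')\,\frac{\Phi(s-s')-1}{s-s'}\,ds',\qquad S_0=We^{H_2}.
$$
Since $\Phi(0)=1$, the function $H_2$ is holomorphic. It is real on the real axis, and
$$
|H_2|\le C\lambda^{3/4}\bar\nu e^{-\bar\nu/16}\le Cm.
$$
Hence $|S_0|\le e^{Cm}$.

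For $s\in\overline{\mathbb C_+}$ with $|s|\ge200\lambda$, Cauchy's formula outside $\mathcal C$ gives
$$
\log W(s)+H_2(s)=\frac1{2\pi i}\oint_{\mathcal C}\log W(s')\,\frac{\Phi(s-s')}{s-s'}\,ds'.
$$
In this integral, $\operatorname{Re}\sqrt{s-s'+m^2}\ge\sqrt{|s|}/2$. Using $|e^\varsigma-1|\le|\varsigma|\max(1,|e^\varsigma|)$, we obtain $|S_0(s)-1|\le e^{Cm-2a_6\sqrt{|s|}}$. It follows that $Q_0=(S_0-1)f$ is bounded by $e^{Cm}$ on all of $\overline{\mathbb C_+}$ and tends to $0$ at infinity.

*Step 3: a finite-dimensional controller.* Put
$$
f_0=\frac f{Be^{H_2-H_1}},\qquad K_0=(S_0-1)f_0,\qquad\text{so that}\quad Pf-K_0=f_0.
$$
On $\overline{\mathbb C_+}$, the function $f_0$ has no zeros or poles, $f/f_0$ is bounded, and $|f_0|\to\infty$ at infinity by (7). Hence $\inf|f_0|>0$.

The function $K_0$ is holomorphic, continuous up to the imaginary axis, and tends to $0$ at infinity. The variable $x$ maps $\overline{\mathbb C_+}\cup\{\infty\}$ onto a closed disc. Therefore $K_0$ can be approximated uniformly by real polynomials $K_1$ in $x$. For a close enough approximation, $Pf-K_1$ has no zero in $\overline{\mathbb C_+}$.

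Take a minimal realization of the proper rational function $\mathcal K=K_1/P$. It has at most $\nu$ unstable poles. An exponential closed-loop solution with exponent $s\in\overline{\mathbb C_+}$ satisfies $u=fy$ and $Pu=K_1y$. Thus $y=u=0$. This gives $z=0$, and $\xi=0$ by observability. Finally,
$$
Q=\frac{K_1f}{Pf-K_1}
$$
converges uniformly to $Q_0$ as $K_1\to K_0$. Hence $M\le e^{Cm}$ can be achieved. ∎

## 6. Illustration

Take $\Omega=(0,1)$, $p=1$ and $q=0$. Then $\lambda_n=n^2\pi^2$, $c_nb_n=2(-1)^{n+1}n^2\pi^2$ and $G_0(\sigma)=\sqrt\sigma/\sinh\sqrt\sigma$.

The untapered modal approximations of $G_0(0)=1$ alternate between $2$ and $0$. The change of variable used in [10] removes this divergence. It leaves the tail
$$
2\sigma\sum_{n>N}\frac{(-1)^n}{\sigma+n^2\pi^2},
$$
which is of order $N^{-2}$ for fixed $\sigma\ne0$. Bringing this tail below a stability margin of size $e^{-c\sqrt\lambda}$ requires $N$ to be exponential in $\sqrt\lambda$.

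With the simplest taper, $\theta(x)=e^{-\tau x}$, Poisson summation gives instead
$$
G_0(0)-\sum_{n\ge1}\theta(\lambda_n)\frac{c_nb_n}{\lambda_n}=\frac2{\sqrt{\pi\tau}}\sum_{j\ge0}e^{-(2j+1)^2/(4\tau)}.
$$
For $\tau=0.02$, eight modes reproduce $G_0(0)$ with an error of about $3\times10^{-5}$. This closed-form computation illustrates the mechanism only. The constants chosen in Section 3 are much more conservative.

## 7. Conclusion

For reaction-diffusion equations with separated boundary actuation and measurement, the least controller order compatible with a noise gain $e^{O(\sqrt\lambda)}$ is proportional to the number of unstable modes, in every space dimension. A tapered modal observer attains this order. No other linear time-invariant architecture, and no increase in the number of actuators or sensors on the same boundary parts, can improve on it by more than a constant factor.

The optimal constants remain undetermined, as does the exact tradeoff between order and gain for larger gains when $d\ge2$. The lower bounds use time invariance, so they do not cover time-varying laws such as the impulsive feedback of [13].

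## Appendix. A weighted resolvent estimate

The following is a form of the Combes–Thomas argument [2].

**Lemma A.** *Let $\kappa>0$ and $0\le h\le\sqrt\kappa/20$. Let $m$ be a bounded complex function such that $|x+m(x)|\ge(x+\kappa)/3$ on the spectrum of $\mathcal A$. Then $\mathcal A_h+m(\mathcal A)$ is invertible, and its inverse has norm at most $5/\kappa$.*

**Proof.** The operator $\mathcal A_h$ is associated with the form
$$
\int_\Omega p\,(\nabla f-hf\nabla\rho)\cdot(\nabla\bar v+h\bar v\nabla\rho)+qf\bar v,\qquad f,v\in H^1_0(\Omega).
$$
Since $p|\nabla\rho|^2\le1$, this form differs from that of $\mathcal A$ by at most
$$
h\|\mathcal A^{1/2}f\|\|v\|+h\|f\|\|\mathcal A^{1/2}v\|+h^2\|f\|\|v\|.
$$
Let $H=\mathcal A+\kappa$. The form of $\mathcal A_h+m(\mathcal A)$ can then be written as $\langle(J+V)H^{1/2}f,H^{1/2}v\rangle$, where
$$
J=(\mathcal A+m(\mathcal A))H^{-1},\qquad \|J^{-1}\|\le3,\qquad \|V\|\le\frac{2h}{\sqrt\kappa}+\frac{h^2}\kappa<\frac2{15}.
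$$
Hence $\|(J+V)^{-1}\|\le5$. The inverse of $\mathcal A_h+m(\mathcal A)$ is $H^{-1/2}(J+V)^{-1}H^{-1/2}$, whose norm is at most $5/\kappa$. ∎
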